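\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sg}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\cl}[3]{\sg{#1}\,$(#2,#3)$}

\title{Twists on the Torus Equivariant under Crystallographic\\ and Magnetic Point Groups in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Twists of equivariant $K$-theory fall into four geometric types, which Gomi listed for the point group actions on the $2$-dimensional torus. This paper determines the group of twists and its filtration by types in every dimension, for any finite group acting linearly and any sign local system. In dimension at most three, the group is the direct sum of the $E_2$-terms of the Leray--Serre spectral sequence, with exactly eleven exceptions among the magnetic point groups. In general, three of the $E_2$-terms can differ from their limits, by groups of exponent $2$, $2$ and $6$. These exponents are optimal, and the differences first appear in dimensions $4$, $3$ and $5$. As a byproduct, we find that exactly $55$ of the $73$ arithmetic classes in dimension three have a spectral sequence which degenerates in all degrees and for all coefficients.
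\end{abstract}

\section{Introduction}\label{sec:intro}

The topological phases of a crystalline insulator are described by a twisted equivariant $K$-theory of its Brillouin torus \cite{FM}. The twist records the fractional translations in the space group and the projective phases of the point group. One is thus led to ask which twists exist, and which of them come from crystals. Gomi \cite{G} answered this question for the $2$-dimensional space groups by case by case computations, and left higher dimensions and the actions of magnetic point groups for future work. The present paper treats both.

To set up the problem, let $L$ be a lattice of rank $d$, and $G$ a finite group with homomorphisms $\rho\colon G\to\GL(L)$ and $\phi\colon G\to\{\pm1\}$. We put
\[
T=L_\R/L,\qquad M=\Hom(L,\Z),\qquad \Lambda^q=\Lambda^qM=H^q(T;\Z),
\]
and regard $\Lambda^q$ as the module of alternating $q$-forms on $L$. For a $G$-module $N$, we write $N_\phi$ for $N$ with the action multiplied by $\phi$. If $(\rho,\phi)$ is injective, we call $G$ a \emph{magnetic point group}; ordinary point groups are those with $\phi=1$. In band theory, $L$ is the reciprocal lattice, $\phi$ marks the antiunitary symmetries, and $M_\phi$ is the lattice of translations of the crystal.

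Ungraded twists are classified by the Borel equivariant cohomology $H^3_G(T;\Z_\phi)$. The Leray--Serre spectral sequence, with $E_2^{p,q}=H^p(G;\Lambda^q_\phi)$, filters this group by subgroups $F^p$ such that $F^p/F^{p+1}=E_\infty^{p,3-p}$. By \cite[Proposition 5.1]{G}, they have the following meaning:
\begin{itemize}\itemsep=0pt
\item[(i)] $F^3$ consists of the twists given by group $2$-cocycles with values in $U(1)_\phi$;
\item[(ii)] $F^2$ consists of those given by group $2$-cocycles with values in $C(T,U(1))_\phi$;
\item[(iii)] $F^1$ consists of those given by $\phi$-twisted central extensions of the groupoid $T/\!/G$;
\item[(iv)] $F^0=H^3_G(T;\Z_\phi)$ consists of all the twists.
\end{itemize}
Theorems 1.1 and 1.5 of \cite{G} list these groups for $d=2$ and $\rho$ faithful.

To state the answer for general $d$, let $\A$ be the $G$-module of \emph{Appell--Humbert data}, namely the pairs $(\omega,\chi)$ of a form $\omega\in\Lambda^2$ and a map $\chi\colon L\to\R/\Z$ such that
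\[
\chi(x+y)=\chi(x)+\chi(y)+\tfrac12\omega(x,y).
\]
The pairs with $\omega=0$ form the submodule $\hat L=\Hom(L,\R/\Z)$.

\begin{thm}\label{thm:general}
For any $d$, $G$, $\rho$ and $\phi$, there is an isomorphism
\[
H^3_G(T;\Z_\phi)\cong H^3(G;\Z_\phi)\oplus H^1(G;\A_\phi)\oplus\Z^{r},\qquad r=\operatorname{rank}(\Lambda^3_\phi)^G.
\]
The subgroup $F^3$ is the first summand, $F^1$ is the sum of the first two, and $F^2$ is the sum of $F^3$ and the image of $H^1(G;\hat L_\phi)\to H^1(G;\A_\phi)$.
\end{thm}

Our main result makes this explicit in the physical dimensions. Let $A_3=\{n\in\Z^4\mid\sum n_i=0\}$ be the face-centred cubic lattice, on which $S_4$ acts by permuting the coordinates. We call a magnetic point group \emph{exceptional} if, for some identification $L\cong A_3$,
\begin{equation}\label{eq:exc}
\rho(g)=\epsilon(g)h(g),\qquad \phi(g)=\sgn h(g),
\end{equation}
where $h\colon G\to S_4$ is a homomorphism with transitive image and $\epsilon\colon G\to\{\pm1\}$ is a non-trivial homomorphism. We name an arithmetic class by the symbol of the space group $L\rtimes\rho(G)$. There are eleven exceptional groups up to conjugacy, one in each of the classes
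\[
\begin{array}{ll}
\sg{Fmm2},\ \sg{Fmmm},\ \sg{Fm\bar3} & (\phi=1),\\[2pt]
\sg{I4},\ \sg{I4/m},\ \sg{I422},\ \sg{I4mm},\ \sg{I\bar42m},\ \sg{I4/mmm},\ \sg{F432},\ \sg{Fm\bar3m}\quad & (\phi\neq1).
\end{array}
\]

\begin{thm}\label{thm:main}
Let $G$ be a magnetic point group in dimension $d\le3$. Then
\[
H^3_G(T;\Z_\phi)\cong H^3(G;\Z_\phi)\oplus H^2(G;M_\phi)\oplus E_\infty^{1,2}\oplus(\Lambda^3_\phi)^G,
\]
and $F^p$ is the sum of the first $4-p$ summands. If $G$ is not exceptional, then $E_\infty^{1,2}=H^1(G;\Lambda^2_\phi)$. If $G$ is exceptional, then $H^1(G;\Lambda^2_\phi)\cong\Z_4$ and $E_\infty^{1,2}\cong\Z_2$. For $d=3$ and $\phi=1$, the summands are as in Fig.~{\rm\ref{fig:list}}.
\end{thm}

\begin{figure}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.17}
\begin{tabular}{|c|l|}
\hline
$E_2^{1,2}$ & arithmetic class, followed by $(E_\infty^{3,0},E_\infty^{2,1})$\\ \hline\hline
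$1$ & \cl{P1}{1}{1}, \cl{P\bar1}{1}{1}\\ \hline
$2^2$ & \cl{P2}{1}{2}, \cl{Pm}{1}{2^2}, \cl{P2/m}{2}{2^3}\\
$2$ & \cl{C2}{1}{1}, \cl{Cm}{1}{2}, \cl{C2/m}{2}{2}\\ \hline
$2^3$ & \cl{P222}{2}{2^3}, \cl{Pmm2}{2}{2^4}, \cl{Pmmm}{2^3}{2^6}\\
$2^2$ & \cl{C222}{2}{2}, \cl{Cmm2}{2}{2^2}, \cl{Amm2}{2}{2^2}, \cl{Cmmm}{2^3}{2^3}\\
$4$ & \cl{F222}{2}{2}, \cl{Fmm2^*}{2}{2^2}, \cl{Fmmm^*}{2^3}{2^3}\\
$2^2$ & \cl{I222}{2}{1}, \cl{Imm2}{2}{2}, \cl{Immm}{2^3}{2}\\ \hline
$2$ & \cl{P4}{1}{4}, \cl{P\bar4}{1}{1}, \cl{P4/m}{2}{2^2}\\
$1$ & \cl{I4}{1}{2}, \cl{I\bar4}{1}{1}, \cl{I4/m}{2}{2}\\
$2^2$ & \cl{P422}{2}{4\times2}, \cl{P4mm}{2}{2^3}, \cl{P\bar42m}{2}{2^2}, \cl{P\bar4m2}{2}{2^2}, \cl{P4/mmm}{2^3}{2^4}\\
$2$ & \cl{I422}{2}{2}, \cl{I4mm}{2}{2^2}, \cl{I\bar42m}{2}{2}, \cl{I\bar4m2}{2}{2}, \cl{I4/mmm}{2^3}{2^2}\\ \hline
$3$ & \cl{P3}{1}{3}, \cl{P\bar3}{1}{1}\\
$1$ & \cl{R3}{1}{1}, \cl{R\bar3}{1}{1}\\
$6$ & \cl{P312}{1}{3}, \cl{P31m}{1}{2}, \cl{P\bar31m}{2}{2}\\
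$2$ & \cl{P321}{1}{3}, \cl{P3m1}{1}{2}, \cl{P\bar3m1}{2}{2}\\
$2$ & \cl{R32}{1}{1}, \cl{R3m}{1}{2}, \cl{R\bar3m}{2}{2}\\ \hline
$1$ & \cl{P6}{1}{6}, \cl{P\bar6}{1}{1}, \cl{P6/m}{2}{2}\\
$2$ & \cl{P622}{2}{6}, \cl{P6mm}{2}{2^2}, \cl{P\bar6m2}{2}{2}, \cl{P\bar62m}{2}{2}, \cl{P6/mmm}{2^3}{2^2}\\ \hline
$2$ & \cl{P23}{2}{2}, \cl{Pm\bar3}{2}{2^2}\\
$4$ & \cl{F23}{2}{2}, \cl{Fm\bar3^*}{2}{2}\\
$1$ & \cl{I23}{2}{1}, \cl{Im\bar3}{2}{2}\\
$2$ & \cl{P432}{2}{4}, \cl{P\bar43m}{2}{2}, \cl{Pm\bar3m}{2^2}{2^2}\\
$2$ & \cl{F432}{2}{2}, \cl{F\bar43m}{2}{2}, \cl{Fm\bar3m}{2^2}{2}\\
$1$ & \cl{I432}{2}{2}, \cl{I\bar43m}{2}{2}, \cl{Im\bar3m}{2^2}{2^2}\\ \hline
\end{tabular}
\caption{The list of the summands of $H^3_G(T^3;\Z)$. Here $n$ stands for $\Z_n$ and $2^k$ for $\Z_2^{\oplus k}$. The term $E_\infty^{1,2}$ is the group in the left column, except for the three starred classes, where it is $\Z_2$. The term $E_\infty^{0,3}$ is $\Z$ for the first class in each row and vanishes for the others.}
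\label{fig:list}
\end{figure}

\begin{cor}\label{cor:main}
Let $G$ be a magnetic point group in dimension $d\le3$.
\begin{itemize}\itemsep=0pt
\item[$(a)$] Some twist is not represented by a central extension of $T/\!/G$ if and only if $d=3$ and $\phi=\det\rho$.
\item[$(b)$] Some central extension is not represented by a group cocycle if and only if $H^1(G;\Lambda^2_\phi)\neq0$. For $d=3$, this means that the matrices $\phi(g)\det\rho(g)\cdot\rho(g)$ have a disconnected common fixed set in $T$.
\item[$(c)$] Every element of $F^2$ is uniquely the sum of a class in $H^2(G;U(1)_\phi)$ and the twist induced from an extension class of $G$ by the translation lattice $M_\phi$. In particular, a nonsymmorphic space group induces a non-trivial twist.
\end{itemize}
\end{cor}

Each vanishing behind Theorem \ref{thm:main} fails in higher dimensions. The next result says exactly when it fails, and gives the optimal bound on the failure. The term $E_2^{3,0}$ always survives, so we consider
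\[
D^{2,1}=\operatorname{Ker}\big[E_2^{2,1}\to E_\infty^{2,1}\big],\qquad D^{1,2}=E_2^{1,2}/E_\infty^{1,2},\qquad D^{0,3}=E_2^{0,3}/E_\infty^{0,3}.
\]

\begin{thm}\label{thm:sharp}
These groups behave as follows:
\[
\begin{array}{|l|c|c|c|}
\hline
 & D^{2,1} & D^{1,2} & D^{0,3}\rule{0pt}{12pt}\\ \hline
\text{always annihilated by} & 2 & 2 & 6\\ \hline
\text{zero for all $(G,\rho,\phi)$ in dimension $d$ if and only if} & d\le3 & d\le2 & d\le4\\ \hline
\end{array}
\]
The exponents $2$, $2$ and $6$ are attained, and all the examples can be taken with $\phi=1$. In particular, there is a nonsymmorphic $4$-dimensional space group whose twist is trivial.
\end{thm}

Our arguments also give information in all degrees.

\begin{thm}\label{thm:alldeg}
For a finite subgroup $G\subset\GL(3,\Z)$, the following are equivalent:
\begin{itemize}\itemsep=0pt
\item[$(a)$] for every $G$-module $B$, the Leray--Serre spectral sequence for $H^*_G(T;B)$ degenerates at $E_2$;
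\item[$(b)$] $G$ has no subgroup of class \sg{I4}, \sg{I222} or \sg{Fmm2};
\item[$(c)$] $G$ is conjugate to a subgroup of \sg{Pm\bar3m}, \sg{P6/mmm} or \sg{F\bar43m}.
\end{itemize}
They hold for exactly $55$ of the $73$ classes, and imply $H^n_G(T;B)\cong\bigoplus_{p+q=n}H^p(G;\Lambda^q\otimes B)$ for all $n$ and $B$. For $d\le2$, this isomorphism holds for every $G$.
\end{thm}

Some of the ground has been covered in the literature. Liu, Zhang and Zhao \cite{LZZ} computed $H^3(-;\Z)$ of the $230$ space groups with GAP. This covers the abstract groups $H^3_G(T^3;\Z)$; what Theorem \ref{thm:main} adds is the filtration, the magnetic groups and a uniform proof. The differential $d_2$ for a semi-direct product was studied by Charlap and Vasquez \cite{CV} and, in low degrees, by Tahara \cite{Ta}. Petrov \cite{P} and Petrov--Skorobogatov \cite{PS} expressed it by quadratic functions. Proposition \ref{prop:model} is a variant of their formula, and Theorem \ref{thm:general} follows from it easily. That the differentials have bounded order is also known (see \cite[Section 1]{PS}). For cyclic $G$, degeneration was studied in \cite{AGPP,LL,PP}, and the failure of Theorem \ref{thm:alldeg}(a) for \sg{I4} is due to Petrosyan and Putrycz \cite{PP}. Non-zero higher differentials for semi-direct products go back to Totaro \cite{To}. Our example with $3$-torsion in $D^{0,3}$ was suggested by Petrov's non-vanishing theorem for $\mathrm{SL}_p(\F_q)$, $q>p$ \cite{P}, though its proof is independent of that theorem.

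We comment on what is left open. Only linear actions are treated, as in \cite{G}. For $d\ge5$ we give no formula for the position of $E_\infty^{0,3}$ between $6E_2^{0,3}$ and $E_2^{0,3}$; this does not affect the isomorphism type of the filtered group. Our example with $3$-torsion has $d=12$, and we do not claim that this is minimal.

The paper is organized as follows. Section \ref{sec:ss} replaces the cochains of $T$ by a small complex and proves Theorem \ref{thm:general}. Section \ref{sec:three} concerns $d\le3$, and proves Theorems \ref{thm:main} and \ref{thm:alldeg} and Corollary \ref{cor:main}. Section \ref{sec:higher} proves Theorem \ref{thm:sharp}. The crystallographic data that we quote are collected in the Appendix.

\section{The Leray--Serre spectral sequence and twists}\label{sec:ss}

\subsection{Spectral sequences}

Put $\Gamma=L\rtimes G$, so that $H^n_G(T;\Z_\phi)=H^n(\Gamma;\Z_\phi)$. Let $K=C^*(L;\Z)$ be the complex of normalized group cochains of $L$, regarded as a complex of $G$-modules. Affine simplices define a $G$-map $BL\to T$ which is a homotopy equivalence. Hence $K$ is isomorphic to the singular cochain complex of $T$ in the derived category of $G$-modules. The Leray--Serre spectral sequence is the hypercohomology spectral sequence of $K_\phi$, and
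\[
F^p=\operatorname{Im}\big[\HH^3(G;\tau_{\le3-p}K_\phi)\to\HH^3(G;K_\phi)\big].
\]
For $p=1$ this map is injective, since $\HH^2(G;\tau_{\ge3}K_\phi)=0$. The first differential of $K$ is zero, so $K=\Z\oplus K^{\ge1}$. Thus the bottom row of the spectral sequence splits off.

\begin{lem}\label{lem:six}
We have $6E_2^{0,3}\subset E_\infty^{0,3}$. The subgroup $F^1$ is the torsion subgroup of $F^0$.
\end{lem}

\begin{proof}
Let $u\in H^1(\Gamma;L)$ be the class of $(x,g)\mapsto x$. A form $\Omega\in(\Lambda^3_\phi)^G$ is a $G$-map $L^{\otimes3}\to\Z_\phi$, and gives $\Omega(u\cup u\cup u)\in H^3(\Gamma;\Z_\phi)$. On $L$ this class is represented by the cocycle $\Omega(x,y,z)$, whose antisymmetrization is $6\Omega$. This proves the first claim. The second holds because $E_2^{p,q}$ is finite for $p\ge1$ and $E_\infty^{0,3}$ is torsion free.
\end{proof}

\subsection{Comparison of two complexes}

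Every alternating form on $L/2L$ is the polar form of a quadratic form $q$, and then $\chi=q/2$ satisfies the condition defining $\A$. Hence we have exact sequences of $G$-modules
\begin{equation}\label{eq:AH}
0\to\hat L\to\A\to\Lambda^2\to0,\qquad 0\to M\to M_\R\to\hat L\to0.
\end{equation}
Let $v\in\Ext^2_G(\Lambda^2,M)$ be their Yoneda product.

\begin{prop}[cf.\ \cite{PS}]\label{prop:model}
The complex $\tau_{\le2}K^{\ge1}$ is quasi-isomorphic to $[M_\R\to\A]$, placed in degrees $1$ and $2$. In particular, $d_2\colon E_2^{p,2}\to E_2^{p+2,1}$ is the product with $\pm v$.
\end{prop}

\begin{proof}
Write $\tau_{\le2}K^{\ge1}=[C^1\to Z^2]$, with differential $(\delta f)(x,y)=f(x)+f(y)-f(x+y)$. Put
\[
\tilde\A=\big\{(\omega,f)\in\Lambda^2\oplus C^1(L;\R)\ \big|\ \tfrac12\omega+\delta f\text{ is integer valued}\big\},
\]
and consider the complex $[C^1\oplus M_\R\to\tilde\A]$ with differential $(f,m)\mapsto(0,f+m)$.

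It maps to $[C^1\to Z^2]$ by the first projection and by $(\omega,f)\mapsto\frac12\omega+\delta f$. This map is surjective: given $c\in Z^2$, put $\omega(x,y)=c(x,y)-c(y,x)$; then $c-\frac12\omega$ is a symmetric real cocycle, hence a coboundary. The kernel is the acyclic complex $[M_\R=M_\R]$.

It also maps onto $[M_\R\to\A]$, by the second projection and by $(\omega,f)\mapsto(\omega,f\bmod\Z)$. The kernel is the acyclic complex $[C^1=C^1]$. All these maps are equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Real vector spaces have no higher $G$-cohomology. Therefore Proposition~\ref{prop:model} gives
\[
F^1=\HH^3(G;\tau_{\le2}K_\phi)\cong H^3(G;\Z_\phi)\oplus H^1(G;\A_\phi).
\]
The truncation $\tau_{\le1}K^{\ge1}$ corresponds to the subcomplex $[M_\R\to\hat L]$, which identifies $F^2$. By Lemma~\ref{lem:six}, the quotient $F^0/F^1$ is free of rank $r$.
\end{proof}

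Since $H^p(G;\hat L_\phi)\cong H^{p+1}(G;M_\phi)$ for $p\ge1$, the first sequence in \eqref{eq:AH} yields an exact sequence
\begin{equation}\label{eq:long}
(\A_\phi)^G\to E_2^{0,2}\xrightarrow{\ d_2\ }E_2^{2,1}\to F^1/F^3\to E_2^{1,2}\xrightarrow{\ d_2\ }E_2^{3,1}.
\end{equation}
The images of these two differentials are $D^{2,1}$ and $D^{1,2}$. The equivariant map $\omega\mapsto(2\omega,0)$ from $\Lambda^2$ to $\A$ lifts the multiplication by $2$. This shows:

\begin{lem}\label{lem:two}
The groups $D^{2,1}$ and $D^{1,2}$ are annihilated by $2$, and $F^1/F^3\to E_2^{1,2}$ has a section over the odd part of $E_2^{1,2}$.
\end{lem}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:alldeg}}\label{sec:three}

\subsection{Some generality}

We say that the action is \emph{formal} if $K\cong\bigoplus_q\Lambda^q[-q]$ in the derived category of $G$-modules. For a formal action and any $G$-module $B$, the spectral sequence for $H^*_G(T;B)$ degenerates and its filtration splits, because this cohomology is $\HH^*(G;K\otimes^{\mathbf L}B)$.

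\begin{lem}\label{lem:top}
The top cohomology $\Lambda^d[-d]$ is a direct summand of $K$. Hence every action with $d\le2$ is formal, and an action with $d=3$ is formal if and only if $v=0$.
\end{lem}

\begin{proof}
Collapse the complement of a small invariant ball around $0\in T$. This is an equivariant map of degree one from $T$ to a $d$-sphere. The reduced cochain complex of the sphere is quasi-isomorphic to $\Lambda^d[-d]$, so we get a map $\Lambda^d[-d]\to K$ inducing the identity on $H^d$. Thus $K\cong\tau_{<d}K\oplus\Lambda^d[-d]$. Now use $K=\Z\oplus K^{\ge1}$ and Proposition \ref{prop:model}.
\end{proof}

\begin{lem}\label{lem:formal}
The actions of \sg{Pm\bar3m}, \sg{P6/mmm} and \sg{F\bar43m} are formal.
\end{lem}

\begin{proof}
For \sg{P6/mmm}, the torus is an equivariant product $T^2\times S^1$, and the claim follows from Lemma \ref{lem:top} and the Eilenberg--Zilber theorem.

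In the other two cases we find a connected pointed $G$-graph $Y$ and an equivariant pointed map $Y\to T$ inducing an isomorphism on $H_1$. (Compare the case of Jacobians of curves in \cite{PS}.) Restriction to $Y$ is then a map $K^{\ge1}\to M[-1]$ inducing the identity on $H^1$, so that $v=0$. For \sg{Pm\bar3m}, take the wedge of the three coordinate circles. The class \sg{F\bar43m} is the action of $S_4$ on $A_3$. Here the points $b_i=e_i-\frac14(1,1,1,1)$, $1\le i\le4$, are congruent modulo $A_3$. The four segments from $0$ to $b_i$ form a graph with two vertices, whose cycles $b_i-b_j$ identify $H_1(Y)$ with $A_3$.
\end{proof}

\subsection{\sg{I4}, \sg{I222} and \sg{Fmm2}}

Let $R\subset S_4$ be a regular subgroup, so that $R\cong\Z_4$ or $\Z_2^{\oplus2}$. The exact sequence
\begin{equation}\label{eq:aug}
0\to A_3\to\Z[R]\to\Z\to0
\end{equation}
and its dual give isomorphisms in Tate cohomology
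\begin{equation}\label{eq:shift}
\hat H^n(R;A_3\otimes B)\cong\hat H^{n-1}(R;B),\qquad \hat H^n(R;A_3^*\otimes B)\cong\hat H^{n+1}(R;B),
\end{equation}
compatible with cup products. The three classes in the title are the following $R$-lattices:
\[
\sg{I4}\colon\ (A_3)_\epsilon,\ R\cong\Z_4;\qquad
\sg{Fmm2}\colon\ (A_3)_\epsilon,\ R\cong\Z_2^{\oplus2};\qquad
\sg{I222}\colon\ A_3^*,\ R\cong\Z_2^{\oplus2}.
\]
Here $\epsilon\colon R\to\{\pm1\}$ is a non-trivial homomorphism.

\begin{lem}\label{lem:nonformal}
For each of these three actions, $v\neq0$.
\end{lem}

\begin{proof}
Put $N=\Hom(\Lambda^2,M)\cong(M\otimes M)_{\det\rho}$, so that $v\in H^2(R;N)$. Let $Q$ be the space of quadratic forms on $L/2L$, and $\alpha\in H^1(R;N/2N)$ the class of
\begin{equation}\label{eq:quad}
0\to M/2M\to Q\to\Lambda^2/2\Lambda^2\to0.
\end{equation}
The extension $\A$ is obtained from \eqref{eq:quad} by pulling back to $\Lambda^2$ and pushing out along $M/2M\cong\frac12M/M\subset\hat L$. Hence $v=\beta\alpha$, where $\beta$ is the Bockstein homomorphism of $N$.

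We claim that $\alpha\ne0$. The space $Q$ consists of the $\F_2$-valued functions of total sum zero on the seven non-zero points of $L/2L$. Since seven is odd, $Q$ is a direct summand of a permutation module. If \eqref{eq:quad} were split, the same would hold for $M/2M$. Transitive permutation modules of a $2$-group over $\F_2$ are indecomposable, so $M/2M$ would be a permutation module by the Krull--Schmidt theorem. Then $R$ would act on it through $S_3$. But $R$ has order $4$ and acts faithfully on $A_3/2A_3$ and on its dual. This proves the claim.

For \sg{I4}, we have $N\cong A_3^*\otimes A_3^*$ and $H^1(R;N)\cong H^3(\Z_4;\Z)=0$ by \eqref{eq:shift}. For \sg{I222}, we have $N\cong A_3\otimes A_3$ and $H^1(R;N)\cong\hat H^{-1}(R;\Z)=0$. In both cases $\beta$ is injective on $H^1(R;N/2N)$, so $v\ne0$.

For \sg{Fmm2}, we have $N\cong(N_0)_\epsilon$, where $N_0=A_3^*\otimes A_3^*$ is the corresponding module for $L=A_3$. The class $\alpha$ depends only on $L/2L$, and its Bockstein for $N_0$ vanishes by Lemma \ref{lem:formal}. Modulo $2$, the Bocksteins of $N_0$ and $(N_0)_\epsilon$ differ by the product with $\epsilon\in H^1(R;\F_2)$. Hence $v\bmod2=\epsilon\cup\alpha$. By \eqref{eq:shift}, this corresponds to a product of two non-zero elements in the polynomial ring $H^*(R;\F_2)$, and so is non-zero.
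\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alldeg}]
Lemma \ref{lem:formal} shows that (c) implies formality, hence (a) and the direct sum formula. The case $d\le2$ is Lemma \ref{lem:top}. Assume (a) and take $B=\Hom(\Lambda^2,\Z)$. The differential $d_2$ sends $\mathrm{id}\in H^0(G;\Lambda^2\otimes B)$ to $\pm v$, so $v=0$. Then $v$ vanishes on all subgroups, and (b) follows from Lemma \ref{lem:nonformal}. Finally, the list in the Appendix shows that $55$ classes satisfy (c) and that the other $18$ violate (b).
\end{proof}

\subsection{Elements of order two and four}

In this subsection $d=3$. An alternating form on $L/2L$ then has rank $0$ or $2$. The next lemma is a version of the lemma on modules of rank $3$ in \cite[Section 1]{PS}.

\begin{lem}\label{lem:inj}
We have $D^{2,1}=0$.
\end{lem}

\begin{proof}
Let $\omega\in(\Lambda^2_\phi)^G$. Define $q\colon L/2L\to\F_2$ to be $0$ on the radical of $\omega\bmod2$ and $1$ elsewhere. As the rank is at most $2$, this is a quadratic form with polar form $\omega\bmod2$. It is invariant, so $(\omega,q/2)\in(\A_\phi)^G$. Now apply \eqref{eq:long}.
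\end{proof}

\begin{lem}\label{lem:order2}
Every element of order $2$ in $E_2^{1,2}$ lifts to an element of order $2$ in $F^1$.
\end{lem}

\begin{proof}
Such an element $x$ is the Bockstein of an invariant non-zero form $\bar\omega\in\Lambda^2/2\Lambda^2$. The quotient $W$ of $L/2L$ by the radical of $\bar\omega$ is isomorphic to $\F_2^2$, and we have a homomorphism
\[
\Gamma\longrightarrow W\rtimes\GL(W)\cong S_4.
\]
The binary octahedral group is a central extension of $S_4$ by $\Z_2$ which restricts to the quaternion group over $W$. Let $c\in H^2(\Gamma;\F_2)$ be the pull-back of its class. The restriction of $c$ to $L$ has commutator form $\bar\omega$, so it is $\bar\omega\in H^2(L;\F_2)$.

The complex $K'=\tau_{\le2}K_\phi$ and the cohomology of $K$ are torsion free. Hence $K'/2K'\to K/2K$ is an isomorphism on cohomology in degrees $\le2$, and $c$ comes from $\HH^2(G;K'/2K')$. Its Bockstein lies in $\HH^3(G;K')=F^1$ and is annihilated by $2$. By naturality under $K'\to\Lambda^2_\phi[-2]$, it maps to the Bockstein of $\bar\omega$, which is $x$.
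\end{proof}

For elements of order $4$ we use the classification of Delaunay polytopes in dimension three \cite{ER} (see also \cite{DL}). Let $S$ be the set of points of a $3$-dimensional Euclidean lattice which are nearest to a given point. Then $S$ is the vertex set of a point, a segment, a triangle, a rectangle, a tetrahedron, a quadrangular pyramid, a triangular prism, an octahedron or a box. In the case of a tetrahedron, the differences of the vertices generate the lattice.

\begin{lem}\label{lem:order4}
Let $N$ be a $G$-lattice of rank $3$. Then $H^1(G;N)$ has an element of order $4$ if and only if $N\cong A_3$, with $G$ acting through a transitive subgroup of $S_4$. In this case $H^1(G;N)\cong\Z_4$.
\end{lem}

\begin{proof}
If $G$ acts transitively on the basis of $\Z^4$, the sequence $0\to A_3\to\Z^4\to\Z\to0$ shows that $H^1(G;A_3)\cong\Z_4$, generated by the image of $1\in H^0(G;\Z)$.

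Conversely, let a cocycle $(x_g)$ represent a class $x$ of order $4$. The affine action $n\mapsto gn+x_g$ on $N_\R$ preserves $N$, is isometric for an invariant metric, and has a fixed point. The set $S$ of lattice points nearest to that fixed point is invariant. Summing over an invariant finite subset $S'\subset N$ shows that $|S'|\,x=0$. Hence every orbit in $S$ has cardinality divisible by $4$, and $S$ is a rectangle, a tetrahedron or a box. The centre of a rectangle or a box would be a fixed point in $\frac12N$, forcing $2x=0$. So $S$ is a tetrahedron with vertices $n_1,\dots,n_4$ permuted transitively, and $(m_i)\mapsto\sum m_in_i$ is an equivariant isomorphism $A_3\to N$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $d\le2$, apply Lemma \ref{lem:top}. Let $d=3$. By Lemmas \ref{lem:top} and \ref{lem:inj}, we have $E_\infty^{0,3}=E_2^{0,3}$ and $F^2\cong E_2^{3,0}\oplus E_2^{2,1}$. The quotient $F^0/F^1$ is free. It remains to determine $E_\infty^{1,2}$ and to split $F^1\to E_\infty^{1,2}$.

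If $E_2^{1,2}$ has no element of order $4$, then its $2$-primary part is an $\F_2$-vector space. Lemmas \ref{lem:two} and \ref{lem:order2} then give a section of $F^1\to E_2^{1,2}$, as required.

Put $\epsilon=\phi\det\rho$. Contraction with a volume form gives
\begin{equation}\label{eq:hodge}
\Lambda^2_\phi\cong L_\epsilon.
\end{equation}
The action $h=\epsilon\rho$ on $L_\epsilon$ has determinant $\phi$. Conversely, \eqref{eq:exc} implies $\epsilon=\phi\det\rho$. So, by Lemma \ref{lem:order4}, the group $E_2^{1,2}$ has an element of order $4$ exactly when \eqref{eq:exc} holds with $h$ transitive, where now $\epsilon$ may be trivial. In this case $E_2^{1,2}\cong\Z_4$. If $\epsilon$ is trivial, the action is formal by Lemma \ref{lem:formal}, and we are done.

There remains the exceptional case. Here $(h,\epsilon)$ embeds $G$ into $S_4\times\{\pm1\}$. We claim that $G$ has a subgroup $R$ which $h$ maps isomorphically onto a regular subgroup of $S_4$, and on which $\epsilon$ is non-trivial. If $(1,-1)\in G$, take the graph of a non-trivial sign character of a regular subgroup of $h(G)$. Otherwise $h$ is injective. A transitive subgroup of $S_4$ is generated by its regular subgroups and its $3$-cycles, and $\epsilon$ is trivial on the $3$-cycles. The claim follows.

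The action of $R$ on $L$ is of class \sg{I4} or \sg{Fmm2}. A generator $x$ of $E_2^{1,2}=H^1(G;A_3)$ restricts to the class of \eqref{eq:aug}, up to sign. Since $\Z[R]$ is free, the Yoneda product with this class is an isomorphism
\[
\Ext^2_R(\Lambda^2,M)=\Ext^2_R(A_3,M_\phi)\longrightarrow H^3(R;M_\phi).
\]
It sends $v$ to the restriction of $\pm d_2x$. Hence $d_2x\neq0$ by Lemma \ref{lem:nonformal}. By Lemma \ref{lem:order2}, the element $2x$ survives and lifts to an element of order $2$. Therefore $E_\infty^{1,2}\cong\Z_2$ and the extension splits.

The entries of Fig.~\ref{fig:list} are obtained by substituting the classical values described in the Appendix.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (a) is the condition $(\Lambda^3_\phi)^G\ne0$. For (b), Theorem \ref{thm:main} shows that $E_\infty^{1,2}\neq0$ if and only if $E_2^{1,2}\ne0$. For any $G$-lattice $N$, the group $H^1(G;N)$ is the group of components of $(N_\R/N)^G$, and we apply this to \eqref{eq:hodge}.

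For (c), the twist induced from a class in $H^2(G;M_\phi)$ is its image under the inclusion of the characters $M\subset C(T,U(1))$, up to a sign convention \cite[Sections 2 and 4.6]{G}. This twist is trivial at the origin. The inclusion is an equivariant section of $C(T,U(1))\to H^1(T;\Z)$, so the image of the twist in $F^2/F^3$ is given by the projection $E_2^{2,1}\to E_\infty^{2,1}$. Hence, in every dimension, the induced twists form a complement of $F^3$ in $F^2$, and the classes inducing the trivial twist form $D^{2,1}$. This group vanishes for $d\le3$.
\end{proof}

\section{The higher-dimensional case}\label{sec:higher}

We construct two examples with $\phi=1$, and then prove Theorem \ref{thm:sharp}.

\subsection{The quaternion group}

Let $L$ be the ring of Hurwitz quaternions, on which $G=\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ acts by left multiplication. The form $\omega(x,y)=\operatorname{Re}\big(\bar xy(\mathbf i+\mathbf j)\big)$ is integral, alternating and invariant.

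\begin{lem}\label{lem:Q8}
We have $d_2\omega\neq0$. Hence $D^{2,1}\ne0$ for this action with $d=4$.
\end{lem}

\begin{proof}
Otherwise, by \eqref{eq:long}, there is an invariant $(\omega,\chi)\in\A$. Expanding $\chi\big((x-gx)+gx\big)$ gives
\[
\chi(x-gx)=\tfrac12\omega(x,gx)\in\R/\Z\qquad(x\in L,\ g\in G).
\]
For $w=\frac12(1+\mathbf i+\mathbf j+\mathbf k)$ we have $\mathbf iw=w\mathbf k$ and $w-\mathbf iw=1+\mathbf j$. Taking $(x,g)=(w,\mathbf i)$ gives $\chi(1+\mathbf j)=\frac12\operatorname{Re}\big(\mathbf k(\mathbf i+\mathbf j)\big)=0$. Taking $(x,g)=(1,-\mathbf j)$ gives $\chi(1+\mathbf j)=\frac12$, a contradiction.
\end{proof}

\subsection{The Heisenberg group}

We first derive a constraint on the elements of $E_\infty^{0,3}$. Let $\xi\in H^3(\Gamma;\Z)$ restrict to $\Omega\in\Lambda^3$. Given commuting $\gamma,\kappa\in\Gamma$ with $\kappa^3=1$, pull $\xi$ back along $(m,n)\mapsto\gamma^m\kappa^n$ to get an element
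\[
\{\gamma,\kappa\}\in H^3(\Z\times\Z_3;\Z)\cong\Hom\big(H_2(\Z\times\Z_3),\Q/\Z\big)\cong\Z_3.
\]
This symbol has three properties.
\begin{itemize}\itemsep=0pt
\item It is invariant under simultaneous conjugation.
\item It is additive in $\gamma$ on the centralizer of $\kappa$. Indeed, $H^3(\Phi\times\Z_3;\Z)=\Hom(\Phi,\Z_3)$ for a free group $\Phi$ on two generators.
\item If also $\gamma^3=1$, then $\{\gamma,\kappa\}=-\{\kappa,\gamma\}$. Indeed, $H^3(\Z_3^{\oplus2};\Z)$ is the group of alternating forms on $\Z_3^{\oplus2}$.
\end{itemize}
We write $t_l\in\Gamma$ for the translation by $l\in L$.

\begin{lem}\label{lem:symbol}
Let $k\in G$ satisfy $k^3=1$, let $e\in L$, and put $l=e+ke+k^2e$. Then
\[
\{t_l,k\}=\pm\,\Omega(e,ke,k^2e)\bmod3,
\]
with a universal sign.
\end{lem}

\begin{proof}
By naturality we may assume that $G=\langle k\rangle\cong\Z_3$ and that $L$ has the basis $e,ke,k^2e$. Then $M$ and $\Lambda^2$ are free $G$-modules and $H^3(G;\Z)=0$. Hence $H^3(\Gamma;\Z)\cong\Z$, generated by the equivariant Thom class of the origin in $T$, for which $\Omega(e,ke,k^2e)=\pm1$. The symbol $\{t_l,k\}$ is the restriction to the diagonal circle, which is fixed by $G$. The Thom class restricts there to the product of a generator of $H^1(S^1;\Z)$ and the Euler class of the normal plane. Since $k$ rotates this plane by the angle $2\pi/3$, the Euler class generates $H^2(G;\Z)$.
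\end{proof}

Let $\zeta$ be a primitive cube root of unity, and $\varpi=1-\zeta$.

\begin{lem}\label{lem:constraint}
Suppose that $L$ is a $\Z[\zeta]$-module, that $G$ acts $\Z[\zeta]$-linearly, and that some central $z\in G$ of order $3$ acts by $\zeta$. Let $\bar l\in L/\varpi L$ be fixed by $G$, and let $\Omega\in E_\infty^{0,3}$. Then there is a homomorphism $f\colon G\to\Z_3$ such that
\[
f(k)=\Omega(e,ke,k^2e)\bmod3
\]
whenever $k^3=1$ and $e+ke+k^2e$ reduces to $\bar l$.
\end{lem}

\begin{proof}
Choose $\xi$ restricting to $\Omega$ and a lift $l\in L$ of $\bar l$. Put $x=\varpi^{-1}l\in L_\R$. Then $x-gx\in L$ for all $g\in G$, and $g\mapsto g_x=t_{x-gx}\,g$ is a homomorphism $G\to\Gamma$. Define a homomorphism by
\[
f_0(g)=\{g_x,z_x\}-\{g,z\}.
\]
Changing the lift $l$ conjugates all the $g_x$ by a translation, so $f_0$ does not depend on $l$. For $k$ and $e$ as in the statement, take $l=e+ke+k^2e$. Then $k_x=k$ and $z_x=t_lz$, so that
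\[
f_0(k)=-\{t_lz,k\}+\{z,k\}=-\{t_l,k\}.
\]
By Lemma \ref{lem:symbol}, one of $\pm f_0$ has the required property.
\end{proof}

Now let $\OO=\Z[\zeta,i]$, so that $\OO/\varpi\OO=\F_3[i]=\F_9$. Put $L=\OO[X]/(X^3-1)$, a lattice of rank $12$ over $\Z$. Let $\sigma$ be the $\OO$-algebra automorphism $X\mapsto\zeta X$, and define $\OO$-linear operators on $L$ by
\[
a(y)=Xy,\qquad b(y)=w\,\sigma(y),\qquad w=-1+(1+i)X+(1-i)X^2.
\]
We have
\[
w\,\sigma(w)\,\sigma^2(w)=-1+(1+i)^3+(1-i)^3+3(1+i)(1-i)=1.
\]
Thus $a^3=b^3=1$ and $ba=\zeta ab$. The group $G=\langle a,b\rangle$ is the Heisenberg group of order $27$ and exponent $3$, and it contains the scalar $\zeta$.

The number displayed above is also the determinant over $\OO$ of the multiplication by $w$. The operators $a$ and $\sigma$ have determinant $1$ as well. Hence $G$ preserves the alternating $\OO$-trilinear form $\det$ with $\det(1,X,X^2)=1$. Every additive map $\lambda\colon\OO\to\Z$ therefore gives an element $\Omega_\lambda=\lambda\circ\det$ of $E_2^{0,3}$.

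\begin{lem}\label{lem:Heis}
For some $\lambda$, the order of $\Omega_\lambda$ in $D^{0,3}$ is divisible by $3$.
\end{lem}

\begin{proof}
Put $s=X-1$, so that $L/\varpi L=\F_9[s]/(s^3)$ and $\det(1,s,s^2)=1$. The automorphism $\sigma$ is trivial modulo $\varpi$. Hence $k\in G$ acts on $L/\varpi L$ as the multiplication by an element $1+c(k)s+c'(k)s^2$, where
\[
c(a)=1,\qquad c(b)=-i,\qquad c(ab)=1-i.
\]
In particular $\bar l=s^2$ is fixed by $G$.

For $k\in\{a,b,ab\}$, the operator $1+k+k^2\equiv(k-1)^2$ acts as $c(k)^2s^2$. Choose $e_k\in L$ reducing to $c(k)^{-2}$. Then $e_k+ke_k+k^2e_k$ reduces to $\bar l$, and $\Delta_k=\det(e_k,ke_k,k^2e_k)$ satisfies
\[
\Delta_k\equiv c(k)^{-6}\det\big(1,\,c(k)s+c'(k)s^2,\,c(k)^2s^2\big)=c(k)^{-3}\pmod\varpi.
\]
These three values in $\F_9$ are $1$, $-i$ and $-1+i$. Hence
\[
\Delta=\Delta_a+\Delta_b-\Delta_{ab}\equiv-1+i\not\equiv0\pmod\varpi.
\]
So $\Delta\notin3\OO$, and we can choose $\lambda$ with $\lambda(\Delta)\not\equiv0\bmod3$. If $m\Omega_\lambda\in E_\infty^{0,3}$, then Lemma \ref{lem:constraint} gives $m\lambda(\Delta)\equiv f(a)+f(b)-f(ab)=0\bmod 3$. Thus $3$ divides $m$.
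\end{proof}

\subsection{The proof of Theorem \ref{thm:sharp}}

The bounds on the exponents are Lemmas \ref{lem:six} and \ref{lem:two}. Lemmas \ref{lem:top} and \ref{lem:inj} show that $D^{2,1}=0$ for $d\le3$, that $D^{1,2}=0$ for $d\le2$, and that $D^{0,3}=0$ for $d\le3$. If $d=4$, a non-zero $\Omega\in E_2^{0,3}$ has a $G$-stable radical of rank $1$. It is thus pulled back from the corresponding $3$-dimensional quotient torus, where it survives. Hence $D^{0,3}=0$ for $d=4$ too.

For the converse, note that the spectral sequence of $\Gamma$ is a retract of that of a product $\Gamma\times\Gamma'$. So an example persists in all higher dimensions, on taking the product with a torus with trivial action. The group $D^{1,2}$ is non-zero for \sg{Fmm2} by Theorem \ref{thm:main}. The group $D^{2,1}$ is non-zero for $d=4$ by Lemma \ref{lem:Q8}. By the proof of Corollary \ref{cor:main}(c), the class $d_2\omega\in H^2(G;M)$ there defines a nonsymmorphic space group with trivial twist.

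Next take the product of this $4$-dimensional example with a circle, and let $\theta$ generate $H^1(S^1;\Z)$. The K\"unneth formula gives
\[
H^3(\Gamma\times\Z;\Z)=H^3(\Gamma;\Z)\oplus H^2(\Gamma;\Z)\,\theta.
\]
As $\omega$ does not lift to $H^2(\Gamma;\Z)$ while $2\omega$ does, the form $\omega\wedge\theta$ has order $2$ in $D^{0,3}$, with $d=5$. Finally, the product of this example with that of Lemma \ref{lem:Heis} has an element of order $6$ in $D^{0,3}$. \qed

\appendix
\section{The list of 3-dimensional arithmetic classes}

We use the classical list of the $73$ arithmetic classes and their inclusions \cite{BBNWZ,ITA}.

\subsection{Subgroups}

The $49$ classes whose lattice is not of type \sg{F} or \sg{I} are contained in \sg{Pm\bar3m} or \sg{P6/mmm}. The other $24$ are distributed as follows.
\begin{itemize}\itemsep=0pt
\item Contained in \sg{F\bar43m}: \sg{F222}, \sg{Imm2}, \sg{I\bar4}, \sg{I\bar4m2}, \sg{F23}, \sg{F\bar43m}.
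\item Containing \sg{I4}: \sg{I4}, \sg{I4/m}, \sg{I422}, \sg{I4mm}, \sg{I4/mmm}, \sg{F432}, \sg{Fm\bar3m}, \sg{I432}, \sg{Im\bar3m}.
\item Containing \sg{I222}: \sg{I222}, \sg{Immm}, \sg{I\bar42m}, \sg{I23}, \sg{Im\bar3}, \sg{I\bar43m}.
\item Containing \sg{Fmm2}: \sg{Fmm2}, \sg{Fmmm}, \sg{Fm\bar3}.
\end{itemize}

\subsection{Exceptional groups}

An exceptional group is either $H\times\{\pm1\}$ or the graph of a non-trivial sign character of $H$, where $H\subset S_4$ is transitive. The possibilities are:
\[
\begin{array}{|c|c|c|c|}
\hline
H & \text{class of }H & H\times\{\pm1\} & \text{graphs}\\ \hline
\Z_2^{\oplus2} & \sg{F222} & \sg{Fmmm} & \sg{Fmm2}\rule{0pt}{12pt}\\
\Z_4 & \sg{I\bar4} & \sg{I4/m} & \sg{I4}\\
D_4 & \sg{I\bar4m2} & \sg{I4/mmm} & \sg{I422},\ \sg{I4mm},\ \sg{I\bar42m}\\
A_4 & \sg{F23} & \sg{Fm\bar3} & \text{none}\\
S_4 & \sg{F\bar43m} & \sg{Fm\bar3m} & \sg{F432}\\ \hline
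\end{array}
\]
The character $\phi=\sgn\circ h$ is trivial precisely in the first and fourth rows.

\subsection{The entries of Fig.~\ref{fig:list}}

The $E_2$-terms in the figure are classical, and are quoted rather than rederived.
\begin{itemize}\itemsep=0pt
\item $E_2^{3,0}=H^3(G;\Z)$ is the Schur multiplier of the point group.
\item $E_2^{2,1}=H^2(G;M)$ is the group which classifies the space groups in the arithmetic class of the dual lattice $M$ \cite{BBNWZ,Sch}. Duality exchanges \sg{F} and \sg{I} in the orthorhombic and cubic systems. The other exchanges of classes do not change this group.
\item By \eqref{eq:hodge}, $E_2^{1,2}$ is the group of components of the fixed set in $T$ of the rotation group $\{\det(g)g\mid g\in G\}$. This rotation group is the first class in the row. The components are its Wyckoff positions of full point symmetry \cite{ITA}.
\end{itemize}

\end{document}
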